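\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[Connected sums of unperturbed bridge spheres]{Connected sums of unperturbed bridge spheres are unperturbed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a connected sum of bridge surfaces $H_1,\dots,H_k$ for links in closed, orientable 3-manifolds. Assume that no summand attached along the link has disjoint non-separating c-disks on opposite sides. We prove that if $H$ is stabilized, meridionally stabilized or perturbed, or has a removable component, then some $H_i$ has one of these properties. For the empty link this is Gordon's conjecture, proved by Bachman and by Qiu and Scharlemann. For bridge spheres the assumption is vacuous, and we obtain a conjecture of J.~H.~Lee. In $S^3$ the assumption holds whenever the summands have genus at most one, and we show that without it the conclusion fails in every higher genus.
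\end{abstract}
\maketitle

\noindent Keywords: Heegaard Splitting, Bridge Surface, Connected Sum

\section{Introduction}

For $i=1,2$ let $H_i$ be a bridge surface for a link $L_i$ in a closed, orientable 3-manifold. A connected sum $H_1\#H_2$ can be formed either away from the links or at points where they cross the surfaces. A trivial handle or a trivial bridge in a summand is still visible in the sum. When the links are empty, the converse is Gordon's conjecture \cite[Problem 3.91]{Kirby}: a sum of unstabilized Heegaard surfaces is unstabilized. This was proved by Bachman \cite{Bachman} and by Qiu and Scharlemann \cite{QS}. Johnson \cite{Johnson} gave another treatment, and Freedman and Scharlemann \cite{FS} later determined how two positions of one summing sphere can differ. For knots in $S^3$, Lee \cite{Lee} proposed the following.

\begin{cnj}[Lee]\label{c:Lee}
A connected sum of two unperturbed bridge spheres is unperturbed.
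\end{cnj}

Lee deduced this from Gordon's conjecture when the double branched covers of both spheres are unstabilized. He also observed that an unperturbed sphere can have a stabilized cover, and that the argument of \cite{QS} meets an obstacle: two arcs in a punctured disk may have to cross twice.

We prove a theorem that contains both conjectures. Call a bridge surface {\it inflated} if it is stabilized, meridionally stabilized or perturbed, or has a removable component. These are the four standard ways of making a new bridge surface from an old one \cite{ST}. Call it {\it tight} if it has no pair of disjoint, non-separating disks on opposite sides, each meeting the link at most once.

\medskip
\noindent{\bf Theorem \ref{t:main}.} {\it Let $H$ be a connected sum of bridge surfaces $H_1,\dots,H_k$, and suppose each summand that is attached along the link is tight. Then $H$ is inflated if and only if some $H_i$ is inflated.}
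\medskip

For sums taken away from the link there is no hypothesis, and the case of the empty link is the main theorem of \cite{Bachman} and \cite{QS}. Every bridge sphere is tight, and is inflated only if it is perturbed. So Conjecture \ref{c:Lee} follows, for links as well as knots (Corollary \ref{c:spheres}). Bridge tori in manifolds other than $S^2\times S^1$ are also tight, as is every bridge surface whose underlying Heegaard surface is strongly irreducible.

One would like to drop tightness altogether, but this is impossible. In $S^3$ the unrestricted statement holds for a pair of genera exactly when both are at most one:

\medskip
\noindent{\bf Theorem \ref{t:sharp}.} {\it For all $g_1\ge2$ and $g_2\ge0$ there are uninflated bridge surfaces of genera $g_1$ and $g_2$, for links in $S^3$, which have a perturbed connected sum.}
\medskip

The links in Theorem \ref{t:sharp} have several components, and we do not know an example made from knots in $S^3$. We also do not address the bridge analogue of the uniqueness theorem of \cite{Bachman}.

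The proof of Theorem \ref{t:main} rests on one construction. Put the summing spheres $S$ in a position where they meet the parallel copies of $H$ in a sequence of curves related by band moves. Cut each copy of $H$ along $S$ and cap off with disks. The capped surfaces are the level sets of a Morse function on each summand (Section \ref{s:cut}), and these functions determine the surfaces $H_i$. If $H$ is inflated, then $S$ can be moved off the disks that show this by repeatedly swapping two consecutive band moves. In Section \ref{s:swap} we show that a swap either makes no essential change to the functions, or exposes a trivial handle or bridge in one of them.

When $S$ meets the link, the Morse functions may have a 2-handle which the link forces to lie below a 1-handle. Such a function does not directly determine a bridge surface. Section \ref{s:balanced} uses tightness to get past this, and Section \ref{s:example} turns the same difficulty into a counterexample.

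Several ingredients are borrowed. Boundary compressing a sphere along outermost disks goes back to Haken's lemma \cite{Haken}, and Qiu and Scharlemann \cite{QS} organize the two stabilizing disks as rooted trees, as we do in Section \ref{s:main}. Section \ref{s:amalg} is a Morse-theoretic form of Schultens' amalgamation \cite{Schultens}. Our special critical points correspond to the ghost arcs of Taylor and Tomova \cite{TT1}. That adjacent ghost arcs obstruct amalgamation, and that a ghost arc can be traded for a bridge as in Lemma \ref{l:zigzag}, appears in \cite[Section 6]{Taylor} and in \cite{TT2}, where the obstruction is also met from genus two onward. The example is in the spirit of the degeneration of tunnel number found by Morimoto \cite{Morimoto}.

\section{Definitions}

\subsection{Bridge surfaces}
All manifolds are smooth, compact and orientable. A {\it pair} $(X,T)$ is a 3-manifold with a properly embedded 1-manifold, possibly empty. Isotopies preserve $T$ unless we say otherwise. The points where $T$ crosses a surface are its {\it punctures}.

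A Heegaard surface $H$ of a closed, connected manifold $M=V\cup_HW$ is a {\it bridge surface} for a link $L$ if $L$ meets each of $V$ and $W$ in a family of simultaneously boundary parallel arcs, the {\it bridges}. A disk of parallelism for a bridge, otherwise disjoint from $L$, is a {\it bridge disk}. A properly embedded disk in $V$ or $W$ is {\it plain} if it misses $L$, and {\it cut} if it crosses $L$ once. In either case it is a {\it c-disk}; we do not require it to be essential. The {\it trace} of any of these disks is its intersection with $H$.

We use three standard consequences of innermost disk and outermost arc arguments in a handlebody with bridges. Cutting along disjoint c-disks produces handlebodies with bridges. A sphere with at most two punctures bounds a ball which misses the bridges or meets them in one unknotted arc. Two systems of disjoint c-disks with the same boundary are isotopic.

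Following \cite[Section 3]{ST}, $H$ is {\it stabilized} if two plain disks on opposite sides have traces that cross exactly once. It is {\it meridionally stabilized} if the same holds for a plain disk and a cut disk. A component $K$ of $L$ is {\it perturbed} if it has bridge disks on opposite sides whose traces meet only in one common endpoint; we then also call $H$ perturbed. The component is {\it removable} if it has bridge disks on opposite sides whose traces form a simple closed curve, and the trace of some plain disk crosses this curve exactly once. If any of these four things happens, $H$ is {\it inflated}.

\begin{dfn}
A {\it dual pair} consists of a plain disk on one side of $H$ and a plain, cut or bridge disk on the other, whose traces cross exactly once.
\end{dfn}

\begin{lem}\label{l:dual}
A component $K$ has a bridge disk belonging to a dual pair if and only if $K$ is perturbed (when $|K\cap H|\ge4$) or removable (when $|K\cap H|=2$). Hence $H$ is inflated if and only if it has a dual pair. A bridge sphere is inflated if and only if it is perturbed.
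\end{lem}

\begin{proof}
If $K$ is perturbed, the frontier of a neighborhood of one of the two bridge disks is dual to the other. If $K$ is removable, the plain disk meets the trace of the bridge disk on its own side an even number of times, so it is dual to the other one.

Conversely, let a plain disk $D\subset V$ be dual to a bridge disk $\Delta\subset W$. Choose a bridge disk $\Delta'\subset V$ for an adjacent bridge, disjoint from $D$. If the traces of $\Delta$ and $\Delta'$ cross, take a crossing adjacent to $\partial D$ along the trace of $\Delta$, and remove it by band summing $\Delta'$ with a copy of $D$ along that trace. Eventually the traces meet only at endpoints, as required. The last assertion holds because closed curves on a sphere cross an even number of times.
\end{proof}

\begin{dfn}
A bridge surface is {\it tight} if it has no two c-disks on opposite sides whose traces are disjoint and are each non-separating.
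\end{dfn}

\subsection{Connected sums}
Let $S$ be a union of $k-1$ disjoint separating spheres in $M$, each of which meets each of $V$ and $W$ in a single c-disk. Let $M^1,\dots,M^k$ be the closures of the components of $M-S$. Cap each boundary sphere of $M^i$ with a ball, extend $H$ by an equatorial disk, and, if the sphere is punctured, extend $L$ by a diameter crossing this disk. We get a bridge surface $H_i$, and we say $H$ is a {\it connected sum} of $H_1,\dots,H_k$. The summand $H_i$ is {\it attached along the link} if $\partial M^i$ meets $L$. We regard bridge surfaces as the same if the triples $(M,L,H)$ are diffeomorphic.

\section{Amalgamations}\label{s:amalg}

A {\it Morse function on a pair} $(X,T)$ is a Morse function $f$ on $X$, regular and locally constant on $\partial X$, such that every critical point of $f|_T$ is a critical point of $f$ of the form $c\pm(x^2+y^2)\pm z^2$, with $T$ the $z$-axis. We write $\partial_-X$ for the part of the boundary where $f$ increases inward and $\partial_+X$ for the rest. A {\it field} is a gradient-like vector field for $f$ that is tangent to $T$. We use the rearrangement and cancellation of critical points as in \cite[Sections 4 and 5]{Milnor}. Two functions with a common field are joined by a linear path of Morse functions.

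The critical points divide $T$ into {\it edges}, on which $f$ is monotone. Points of index 0 and 2 are minima of $f|_T$, and those of index 1 and 3 are maxima.

\begin{dfn}
A critical point is {\it special} if it lies on $T$ and has index 1 or 2. An edge is {\it bad} if it runs from a special point of index 2 up to a special point of index 1. A function with no bad edge is {\it good}.
\end{dfn}

Let $f$ be good, and let $P\subset\partial X-T$ be a finite set. Given a field, let $A$ be the union of $\partial_-X$ and the descending manifolds of the points of index at most 1. Let $B$ be the union of $\partial_+X$ and the ascending manifolds of the points of index at least 2. The field is {\it admissible} if $A\cap B=\emptyset$, and the trajectories through the points of $P$ are distinct and not contained in $A\cup B$. By rearrangement there is then a closed surface $\Sigma(f)$, transverse to the field, with $A$ below it and $B$ above it. This is the {\it amalgamation} of $f$. Let $\Sigma_P(f)$ be its union with the segments of trajectories that join it to $P$.

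\begin{lem}\label{l:welldef}
Admissible fields exist. Up to isotopy rel $\partial X$, the set $\Sigma_P(f)$ does not depend on the choices, and does not change along a path of Morse functions on $(X,T)$.
\end{lem}

\begin{proof}
A trajectory in $A\cap B$ runs from index 2 up to index 1. The one-dimensional invariant manifold of a special point lies in $T$, so if either end were special the trajectory would be a bad edge. Admissibility therefore asks only that finitely many trajectories in $X-T$ be distinct, that is, that finitely many points avoid each other in some level surfaces. This holds for a generic field and along a generic path of fields. For a fixed field, $\Sigma(f)$ is unique up to sliding along trajectories, and it also serves for all nearby fields.
\end{proof}

\begin{dfn}
Good functions $f,f'$ on $(X,T)$ with the same $\partial_\pm X$ are {\it equivalent}, written $f\sim f'$, if for every $P$ some diffeomorphism of $(X,T)$, equal to the identity on $\partial X$, takes $\Sigma_P(f)$ to $\Sigma_P(f')$ and lower side to lower side.
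\end{dfn}

\begin{lem}\label{l:recog}
Suppose all critical points of $f$ and $f'$ have index at most 1. Suppose each component of $\partial_-X$ contains a non-empty open set whose trajectories reach $\partial_+X$ and are the same for fields of $f$ and of $f'$. Then $f\sim f'$. The same holds upside down.
\end{lem}

\begin{proof}
Both amalgamations are parallel to $\partial_+X$. So the condition holds if $P\cap\partial_-X$ lies in the given open sets. Any $P$ can be moved to such a set $P'$ by an isotopy of $\partial X$. By Lemma \ref{l:welldef}, its extension over a collar takes $\Sigma_P$ to $\Sigma_{P'}$ for both functions.
\end{proof}

A {\it level} is a component of a level set that contains no critical point. A {\it slab} is a union of components of some $f^{-1}[s,t]$ that is bounded by levels. A {\it piece} is a connected submanifold whose frontier consists of levels, each of which is separating.

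There is a useful formula for the amalgamation of a good function on a pair $(N,T)$. Fix a generic field. Let $N_-$ be any submanifold that is closed under the descending flow and has frontier transverse to the field. Let $\nu A$ and $\nu B$ be thin regular neighborhoods, closed under the descending and ascending flows respectively. After rounding corners, $\Sigma(f)$ is the frontier of
\begin{equation}\label{e:formula}
(N_-\cup\nu A)-\nu B,
\end{equation}
since this set is closed under the descending flow, contains a neighborhood of $A$, and misses $B$.

\begin{lem}\label{l:subst}
Let $f,f'$ be good functions on $(N,T)$ which agree outside a slab or piece $X$ and are equivalent on $X$. Then $f\sim f'$.
\end{lem}

\begin{proof}
Define $N_-$ as follows. Inside $X$ take the side below $\Sigma(f|_X)$. Outside $X$ take the set $f\le s$ if $X$ is a slab, and the complementary components attached to $\partial_-X$ if $X$ is a piece. Define $N'_-$ from $f'$ in the same way.

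No trajectory leaves $X$ and returns. Fix a generic field outside $X$. By \eqref{e:formula}, $\Sigma_P(f)$ is determined by the frontier of $N_-$, the sets $A-N_-$ and $B\cap N_-$, and the trajectories from $P$. Outside $X$ the relevant parts of these are the same for $f$ and $f'$. Inside $X$ they consist of $\Sigma(f|_X)$ and the trajectories joining it to a finite set $P'\subset\partial X$, which is also the same for both. For a point of $P'\cap T$, the trajectory is just the arc of $T$ from that point to $\Sigma(f|_X)$. So a diffeomorphism given by the equivalence on $X$ for the set $P'-T$, extended by the identity, does what is needed.
\end{proof}

\begin{lem}\label{l:cancel}
Every good function is equivalent to one that is {\rm reduced}: each special point is either the only critical point on an arc of $T$, or one of exactly two critical points on a loop of $T$.
\end{lem}

\begin{proof}
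Consider a special point not of this kind, say of index 1. Its two edges descend to points of index 0 or to $\partial_-X$. So one of them, $e$, ends at a point of index 0 at which the other does not end. Rearrange the function so that the amalgamation is a level set, and the two ends of $e$ are the only critical points in some slab below it. This slab consists of a product, a 0-handle containing a diameter of $T$, and a 1-handle whose core is in $T$ and which joins the two. As a pair it is a product. Cancel the two points, changing the field only near $e$. The new function is good, and is equivalent to the old one by Lemmas \ref{l:recog} and \ref{l:subst}. Now repeat.
\end{proof}

\section{Moves}\label{s:moves}

Let $F$ be a closed, possibly disconnected, punctured surface. A {\it trace} $\beta$ on $F$ is one of the four objects below. To each we associate a cobordism with lower boundary $F$, the {\it $W$-move along $\beta$}, built from the product pair $F\times I$.
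\begin{itemize}
\item A simple closed curve labelled {\it plain}. Attach a 2-handle along it.
\item A simple closed curve labelled {\it cut}. Attach a 2-handle and add its co-core to $T$.
\item An arc joining two distinct punctures. Attach a 2-handle along the boundary of its neighborhood, and fill the resulting twice-punctured sphere with a ball containing an unknotted arc. The effect is to join two strands by a bridge.
\item The empty set. Do nothing.
\end{itemize}
Curves and interiors of arcs miss the punctures. A $W$-move carries a Morse function with one critical point for each handle. All have index at least 2, and there is a special point only when $\beta$ is cut. A non-empty $\beta$ is the trace of a plain, cut or bridge disk in the move.

A {\it $V$-move} is a $W$-move turned upside down, so its trace lies on its upper boundary. We write $[\alpha|\beta]$ for the $V$-move along $\alpha\subset F$ followed by the $W$-move along $\beta\subset F$. This function is good. If $\alpha\cap\beta=\emptyset$, the two moves can be interchanged without changing the field.

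\begin{dfn}\label{d:exc}
We call $[\alpha|\beta]$ {\it exceptional} if the traces are
\begin{enumerate}
\item[(a)] two curves that cross once and are not both cut;
\item[(b)] a plain curve and an arc that cross once;
\item[(c)] two plain curves that cross twice and cut off a once-punctured bigon (a {\it clasp}); or
\item[(d)] two arcs that meet only in one common endpoint (a {\it zigzag}).
\end{enumerate}
\end{dfn}

As a pair, a zigzag is a product. One can be inserted into a Morse function $h$ in a small flow box about any regular point of $T$, and we write $h+z$ for the result. Moving the point along its edge, or moving $h$ along a path, changes $h+z$ by a path of Morse functions. If $h$ is good then so is $h+z$.

\begin{lem}\label{l:zigzag}
\begin{enumerate}
\item A $V$-move along a cut curve, with a zigzag inserted on either edge at its special point, is equivalent to some $[\alpha|\beta]$ of type {\rm(b)} with $\beta$ an arc. Every such $[\alpha|\beta]$ arises in this way, with the zigzag on whichever edge we please. The same holds upside down.
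\item Every $[\alpha|\beta]$ of type {\rm(b)}, {\rm(c)} or {\rm(d)} is equivalent to a function containing a zigzag.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let the special 1-handle join the punctures $p$ and $q$ of the lower boundary $F'$, and put the zigzag on the edge at $p$. Reading upward, we see:
\begin{itemize}
\item a 0-handle with punctures $u,v$, joined to $F'$ near $p$ by an ordinary 1-handle;
\item a $W$-move along an arc $\beta$ that runs from $p$ once over this 1-handle to $u$;
\item the special 1-handle, joining $v$ to $q$.
\end{itemize}
The feet of the special handle miss $\beta$, so it can be lowered past the $W$-move. It then cancels the 0-handle, as in Lemma \ref{l:cancel}. What remains is an ordinary 1-handle with feet next to $p$ and $q$, followed by the $W$-move along an arc running from $p$ once over the handle to $q$. This is the general $[\alpha|\beta]$ of the stated type, and the description is symmetric in $p$ and $q$.

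(2) By (1) it is enough to turn a clasp into a function containing type (b). Push $\beta$ across the bigon, and so across its puncture $p$, to get a curve $\beta'$ disjoint from $\alpha$. Perform the $W$-move along $\beta'$, labelled cut. One of the two new punctures is joined to $p$ by an arc $\gamma$, lying between $\beta$ and $\beta'$, that crosses $\alpha$ once. Perform the $W$-move along $\gamma$. Cancelling the special point against the point of index 3 shows that these two moves together are equivalent to the $W$-move along $\beta$. Substitute them for it, using Lemma \ref{l:subst}, and then interchange the moves along $\alpha$ and $\beta'$. The result contains $[\alpha|\gamma]$.
\end{proof}

\begin{lem}\label{l:persist}
Let $f$ be a good function on $(M,L)$ such that $\Sigma(f)$ is a bridge surface. Suppose a slab or piece is an $[\alpha|\beta]$ of type {\rm(a)}, or of type {\rm(b)} with no special point on the component of $L$ that meets the arc. Then $\Sigma(f)$ has a dual pair, of the kinds given by $\alpha$ and $\beta$.
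\end{lem}

\begin{proof}
Use \eqref{e:formula}, with $N_-$ as in the proof of Lemma \ref{l:subst}, so that its frontier contains the middle surface $F$. For a generic field, $A-N_-$ and $B\cap N_-$ meet the two moves in finitely many trajectories, and those not in $L$ miss the two disks with traces $\alpha$ and $\beta$. Those in $L$ are edges with a special end outside the two moves. They miss a cut disk because $f$ is good, and miss a bridge disk by hypothesis. So $\Sigma(f)$ agrees with $F$ near the two disks.
\end{proof}

\section{Balanced Functions}\label{s:balanced}

We now extend amalgamation to certain functions that are not good. Let $f$ be a Morse function on a closed, connected pair $(M,L)$. We may assume that no component of a level set contains two critical points. If we forget $L$, then $f$ has an amalgamation on every piece $X$. This is a Heegaard surface of $X$, and we denote its genus by $g(X)$. It is at least the genus of each component of $\partial X$. If a level $F$ divides $X$ into $X'$ and $X''$, then counting critical points gives
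\begin{equation}\label{e:genus}
g(X)=g(X')+g(X'')-g(F).
\end{equation}

\begin{dfn}
A {\it branch} is a piece with exactly one boundary component. A branch $X$ is {\it flat} if $g(X)=g(\partial X)$. The function $f$ is {\it balanced} if every level separates $M$ and bounds a flat branch.
\end{dfn}

A flat branch is a handlebody. By \eqref{e:genus}, every branch inside a flat branch is flat.

\begin{lem}\label{l:tight}
If $f$ is good and $\Sigma(f)$ is a tight bridge surface, then $f$ is balanced.
\end{lem}

\begin{proof}
For a generic field, $A$ and $B$ are graphs that are spines of the two handlebodies. The ascending manifold of a point $u$ of index 1 gives a c-disk below $\Sigma(f)$, which is non-separating if $u$ lies on a cycle of $A$. Likewise a point $w$ of index 2 on a cycle of $B$ gives a non-separating c-disk above. By tightness, for any such $u$ and $w$ there is a trajectory from $u$ up to $w$.

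Suppose a level $F$ is non-separating. Both $A$ and $B$ carry $\pi_1(M)$, so each has a cycle that crosses $F$. This gives such points with $f(w)<f(F)<f(u)$, a contradiction.

So $F$ divides $M$ into branches $X_-$ and $X_+$, with the field pointing into $X_+$. The critical points in $X_-$ span a subgraph of $A$ with first Betti number $g(X_-)$. If $X_+$ is not flat then $g(M)>g(X_-)$ by \eqref{e:genus}, so some $u\in X_+$ lies on a cycle of $A$. Similarly, if $X_-$ is not flat then some $w\in X_-$ lies on a cycle of $B$. No trajectory runs from $X_+$ to $X_-$, so one of the branches is flat.
\end{proof}

Call a function on a branch $X$ {\it clean} if it is good and has no special point on any arc of $L\cap X$. A reduced function on a flat branch is clean. Indeed, a special point alone on an arc would give an arc of $A$ or $B$ with both ends on $\partial X$, and hence $g(X)>g(\partial X)$.

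Let $f$ be balanced. We assign a clean function $f_X$ to each flat branch $X$, by induction on the number of critical points. Suppose $Y\subset X$ is a piece that contains $\partial X$ and on which $f$ is good. Let $f[Y]$ be the function on $X$ that equals $f$ on $Y$ and equals $f_{X'}$ on each branch $X'$ of $\overline{X-Y}$. An edge that enters $X'$ ends there at a point that is not special, so $f[Y]$ is good. Let $Y_0$ be the piece of this kind with exactly one critical point. We define $f_X$ by reducing $f[Y_0]$ as in Lemma \ref{l:cancel}, and normalizing the result to agree with $f$ near $\partial X$. Pieces that differ only by product collars are identified throughout.

\begin{lem}\label{l:coarse}
For every $Y$ as above, $f[Y]\sim f_X$.
\end{lem}

\begin{proof}
This is clear if $Y$ is a collar, so assume $Y_0\subset Y$. By induction, $f[Y\cap X']\sim f_{X'}$ for each branch $X'$ of $\overline{X-Y_0}$. Make these substitutions one at a time. Each intermediate function has the form $f[Y']$ and so is good. Thus Lemma \ref{l:subst} gives $f[Y]\sim f[Y_0]\sim f_X$.
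\end{proof}

Call a piece $Y$ of $M$ {\it central} if all the branches of $\overline{M-Y}$ are flat. If $Y$ is not central, then it lies in a flat branch $X$ with $\partial X\subset\partial Y$. If $Y$ is central and $f$ is good on $Y$, the recipe above defines a good function $f[Y]$ on all of $M$.

\begin{lem}\label{l:central}
There is a central piece $Y$ on which $f$ is good, and $\Sigma(f[Y])$ does not depend on which one is chosen.
\end{lem}

\begin{proof}
Collapse each component of each level set to a point. The result is a tree, whose vertices correspond to the pieces with one critical point. The vertex just outside a maximal flat branch is central. This proves existence.

If $Y'\subset Y$ are both central then $f[Y']\sim f[Y]$, by Lemmas \ref{l:coarse} and \ref{l:subst}. Since branches inside flat branches are flat, all vertices and edges of the tree between two central vertices are central. (An edge corresponds to a collar of a level, which may be included in either adjacent vertex piece.) So all central vertices and edges give the same surface. Finally, a central piece $Y$ with a critical point contains a central vertex, namely its vertex nearest to any given central vertex.
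\end{proof}

For balanced $f$ we define $\Sigma(f)=\Sigma(f[Y])$. If $f$ is good we may take $Y=M$, so this agrees with the earlier definition.

\begin{pro}\label{p:invariance}
Suppose $f$ is balanced and $\Sigma(f)$ is a tight bridge surface. Let $f'$ agree with $f$ outside a piece or slab $Y$, and suppose $f$ and $f'$ are good and equivalent on $Y$. Then $f'$ is balanced and $\Sigma(f')=\Sigma(f)$.
\end{pro}

\begin{proof}
The components of a slab are pieces, so we may assume $Y$ is a piece. Note that $g(Y)$ is the same for both functions.

Suppose first that $Y$ is not central, so it lies in a flat branch $X$ with $\partial X\subset\partial Y$. Then $X$ is flat for $f'$ too. Every level of $f'$ in the handlebody $X$ separates and bounds a branch inside $X$, so $f'$ is balanced. By Lemmas \ref{l:coarse} and \ref{l:subst},
\[f_X\sim f[Y]\sim f'[Y]\sim f'_X.\]
By induction the same holds for each flat branch containing $X$. Now compute both surfaces at the vertex just outside a maximal such branch.

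Suppose instead that $Y$ is central. Let $h$ equal $f'$ on $Y$ and $f[Y]$ elsewhere. Then $h$ is good, and $\Sigma(h)=\Sigma(f)$ by Lemma \ref{l:subst}. So $h$ is balanced, by Lemma \ref{l:tight}. A level of $f'$ either lies in one of the flat branches of $\overline{M-Y}$, or is a level of $h$ whose sides have the same genera for $h$ and $f'$. Hence $f'$ is balanced, and $h=f'[Y]$.
\end{proof}

\begin{pro}\label{p:exceptional}
Suppose $f$ is balanced and $\Sigma(f)$ is a tight bridge surface. If some slab is an exceptional $[\alpha|\beta]$, then $\Sigma(f)$ is inflated.
\end{pro}

\begin{proof}
For type (a), let $Y$ be the component of the slab that contains the curves. Both are non-separating, so $g(Y)$ exceeds the genus of each component of $\partial Y$. By \eqref{e:genus}, $Y$ lies in no flat branch bounded by one of these. So $Y$ is central, and Lemma \ref{l:persist} applies to $f[Y]$.

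For the other types we may assume $f=h+z$, by Lemma \ref{l:zigzag} and Proposition \ref{p:invariance}. A zigzag changes no genera, so $h$ is balanced. Construct the good function $h[Y]$ of Lemma \ref{l:central}, and then reduce it. This changes $h$ by a finite sequence of steps of two kinds. A step of the first kind is a rearrangement on a branch (or on $M$) where the current function is good. A step of the second kind cancels the ends of an edge $e$, in a slab with no other critical point.

We carry the zigzag through these steps. A step of the first kind changes $h+z$ by a path of good functions on the same branch. Before a step of the second kind, if the zigzag is on $e$, we slide it next to the special end of $e$ and move it to the other edge there, using Lemma \ref{l:zigzag}(1) twice. Every edge other than $e$ leaves the slab, so we may now slide the zigzag out of the slab and cancel. Each of these operations replaces a good function on a piece or slab by an equivalent one. By Proposition \ref{p:invariance} we may therefore assume that $h$ is good and reduced.

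Let $K$ be the component of $L$ containing the zigzag. If $K$ has no special point then each of its edges crosses $\Sigma(h)$. Make $\Sigma(h)$ a level and slide the zigzag to it. The middle surface of the zigzag is now $\Sigma(h+z)$, and it is perturbed. Otherwise $K$ has exactly one special point. By Lemma \ref{l:zigzag}(1) we may replace this point and the zigzag by a slab of type (b), and Lemma \ref{l:persist} applies.
\end{proof}

\section{Cutting Along Spheres}\label{s:cut}

Let $H$ be a connected sum with summing spheres $S$. Write
\[M=V'\cup(H\times[0,r])\cup W',\]
where $V'$ and $W'$ are copies of $V$ and $W$, and $L$ is vertical in the product. A {\it position} of $S$ is an isotopic copy which meets $V'$ and $W'$ in c-disks, and meets each layer $H\times[t,t+1]$ in the surface swept out by one band move, with the band disjoint from the punctures. We keep the names $S$ and $M^i$ after the isotopy.

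A circle on $S$ is {\it odd} if it separates the two punctures of a twice-punctured sphere, and {\it even} otherwise. Parity adds under band sums. If $Q\subset S$ is a connected subsurface with no puncture, then
\begin{equation}\label{e:odd}
\text{$Q$ is planar and has zero or two odd boundary circles.}
\end{equation}

Fix $i$ and let $G_t=M^i\cap(H\times\{t\})$. Form $\widehat G_t$ by capping each boundary circle with a disk, punctured once if the circle is odd. We cap $M^i\cap(H\times[t,t'])$ in a similar way. To each component $Q$ of its intersection with $S$ we glue a ball, whose boundary is the union of $Q$ and the caps of $\partial Q$. If two of the caps are punctured, we join the punctures by an unknotted arc in the ball. The result is a cobordism of pairs from $\widehat G_t$ to $\widehat G_{t'}$. The construction respects stacking, because by \eqref{e:odd} the balls are then glued along disks in the pattern of a tree and their arcs are joined end to end.

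We cap $M^i\cap V'$ and $M^i\cap W'$ by gluing a collar to each c-disk. This gives handlebodies with bridges. Together all these parts form a closed, connected pair $\widehat M^i$.

\begin{dfn}\label{d:trace}
Let $b$ be a properly embedded arc in $G_t$. Its {\it trace} in $\widehat G_t$ is defined as follows.
\begin{itemize}
\item Suppose $b$ joins two different circles. If both are odd, the trace is $b$ extended to the punctures of their caps. Otherwise it is empty.
\item Suppose both ends of $b$ are on one circle. Cutting along $b$ divides this circle in two, and we push both circles into the cut surface. If one is even, it is the trace, labelled plain. If both are odd, either is the trace, labelled cut.
\end{itemize}
When the two new circles have the same parity they cobound an unpunctured annulus, so the choice does not matter.
\end{dfn}

\begin{lem}\label{l:layer}
If $G_{t+1}$ is obtained by cutting $G_t$ along an arc $b$, the capped layer is the $W$-move along the trace of $b$. If $G_{t+1}$ is obtained by adding a band with co-core $a$, the capped layer is the $V$-move along the trace of $a$.
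\end{lem}

\begin{proof}
The statements are upside-down versions of each other, so we prove the first. Let $G^\circ$ be $G_t$ with a neighborhood of $\partial G_t\cup b$ removed. The part of $M^i$ in the layer is the union of $G^\circ\times I$ and a collar of $S$. So the capped layer is $(G^\circ\times I)\cup U$, where $U$ is a union of balls, each containing at most one arc, which is unknotted. The balls that miss $b$ are products.

If $b$ joins different circles, the remaining ball has one disk at the bottom and one at the top. Its arc is absent or vertical unless both circles are odd, and then it is a bridge over $b$. If $b$ divides a circle, the ball has an annulus at the bottom and two disks at the top, so it is a 2-handle. Its arc is absent, or runs from the annulus to the cap of the one odd circle, or is the co-core. These are the cases of Definition \ref{d:trace}.
\end{proof}

A layer whose band move does not involve $M^i$ is a product. On the bottom handlebodies we choose a function with indices at most 1 and no special point, and dually on the top ones. In this way a position of $S$ gives a Morse function $f_i$ on each $\widehat M^i$. If $H_i$ is not attached along the link then all its circles are even, and $f_i$ has no special point.

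\begin{lem}\label{l:start}
Suppose $S$ is the original system of summing spheres for $H=H\times\{t\}$. Suppose that, reading upward, each band move below $t$ joins two circles and each band move above $t$ divides one. Then $f_i$ is good and $\Sigma(f_i)=H_i$.
\end{lem}

\begin{proof}
At each height below $t$, the circles bound disjoint disks in $S\cap V$. So at most one on each sphere is odd. By Lemma \ref{l:layer}, each layer below $t$ is a product or a $V$-move along a plain curve. Dually there are only $W$-moves above $t$. Hence $f_i$ is good and $\Sigma(f_i)=\widehat G_t$. The balls glued to one disk of $S\cap V$ or $S\cap W$ together form a collar on that disk, so this surface is $H_i$.
\end{proof}

\section{Swapping Band Moves}\label{s:swap}

If two consecutive band moves have disjoint bands, we may {\it swap} them, that is, perform them in the other order. This is an isotopy of $S$ supported in the two layers. So we may regard the old and new functions $f_i$ and $f'_i$ as defined on the same pair, and as agreeing outside the slab $Y_i$ obtained by capping the two layers.

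\begin{lem}\label{l:swap}
Either $f_j|_{Y_j}$ is an exceptional $[\alpha|\beta]$ for some $j$, or $f_i$ and $f'_i$ are good and equivalent on $Y_i$ for every $i$.
\end{lem}

\begin{proof}
Fix $i$. As in Lemma \ref{l:layer}, $Y_i=(G^\circ\times I)\cup U$, where $G^\circ$ now avoids both bands, and $U$ is a union of balls each containing at most one arc, which is unknotted. The fields of both functions can be taken vertical on $G^\circ\times I$, and this product meets every component of each $\widehat G_t$.

Unless one band is added to the surface and the other is cut from it, both functions consist only of $V$-moves or both consist only of $W$-moves. Then Lemma \ref{l:recog} applies.

So assume one band is added and one is cut. In one of the two orders the addition comes first. Let $G$ be the middle surface for this order. It contains disjoint arcs $a$ and $b$, such that cutting along $a$ gives the bottom surface and cutting along $b$ gives the top one. The function is $[\alpha|\beta]$, where $\alpha$ and $\beta$ are the traces of $a$ and $b$. In the other order the middle surface is $G'$, obtained by cutting $G$ along both arcs.

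The arcs cannot both join the same two distinct circles, since $S$ would then have positive genus. The remaining patterns are these.
\begin{enumerate}
\item No circle meets both arcs.
\item All four ends lie on one circle and alternate.
\item All four ends lie on one circle and do not alternate. Cutting along both arcs gives circles $c_1,c_2,c_3$, where $a$ cuts off $c_1$ and $b$ cuts off $c_3$.
\item One arc divides a circle into $c_1$ and $c_2$, and the other joins $c_2$ to another circle $c_3$.
\item The arc $a$ joins $c_1$ to $c_2$, and $b$ joins $c_2$ to a third circle $c_3$.
\end{enumerate}

\begin{clm}\label{c:table}
In pattern (2), and in patterns (3)--(5) when $c_1$ and $c_3$ are both odd, $[\alpha|\beta]$ is exceptional. In all other cases $\alpha$ and $\beta$ can be taken disjoint.
\end{clm}

\begin{proof}
Pattern (1) is clear. In the others both saddles lie on one component $Q$ of the part of $S$ in the two layers, and $Q$ has four boundary circles. In pattern (2) the traces are curves that cross once. If both were cut, all four circles would be odd, contrary to \eqref{e:odd}. So we have type (a).

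Write $+$ for band sum. In patterns (3) and (5) the circles of $\partial Q$ are $c_1$, $c_3$, $c_1+c_2$ and $c_2+c_3$. In pattern (4) they are $c_1$, $c_3$, $c_2$ and $c_1+c_2+c_3$. Suppose $c_1$ and $c_3$ are odd, so that the other two are even. In (3) the traces are the plain curves $c_2+c_3$ and $c_1+c_2$, which form a clasp about the puncture of the cap. In (4) they are the plain curve $c_2$ and an arc crossing it once. In (5) all three circles are odd, and we have a zigzag.

Now suppose $c_1$ and $c_3$ are not both odd. In (3), say $c_3$ is even. Then $\beta=c_3$, which can be pushed off both $c_1$ and $c_2+c_3$. In (4), if the joining arc has non-empty trace then $c_3$ is odd, so $c_1$ is even and is the other trace; it misses the joining arc. In (5) one trace is empty.
\end{proof}

\begin{clm}\label{c:commute}
If $[\alpha|\beta]$ is not exceptional then both functions are good on $Y_i$, and they are equivalent.
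\end{clm}

\begin{proof}
Interchange the moves along $\alpha$ and $\beta$, keeping the field. This gives an equivalent good function $h$, whose middle surface $F$ is obtained from $\widehat G$ by performing both moves. Outside $U$ it agrees with $\widehat G'$. We check that $F\cap U$ consists of disks with at most one puncture each. In pattern (1) this follows from Lemma \ref{l:layer}. In the others, only the ball containing $a$ and $b$ needs attention.
\begin{itemize}
\item In (3), $\widehat G$ meets this ball in a pair of pants with at most one puncture, which is surgered to three disks. At most one trace is cut, and if one is then the pair of pants was unpunctured.
\item In (4), it meets the ball in an annulus, which is surgered to two disks. If the annulus has two punctures, the arc removes both. If the curve is cut then $c_1$ and $c_2$ are odd and $c_3$ is even, so the annulus was unpunctured.
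\item In (5), it meets the ball in a disk with at most two punctures. If there are two, an arc removes both.
\end{itemize}
Thus $F\cap U$ and $\widehat G'\cap U$ are systems of c-disks with the same boundary. After an isotopy supported in $U$, we have $F=\widehat G'$.

Now $h$, and the function for the order in which the cut comes first, each consist of a $W$-move below $F$ and a $V$-move above $F$. They are equivalent on each half, by Lemma \ref{l:recog}. In either half, for either function, a strand has a special point exactly when both its ends lie on $F$. Since $h$ is good, it follows that any combination of the halves is good. Two applications of Lemma \ref{l:subst} finish the proof.
\end{proof}

It remains to treat the case in which $[\alpha|\beta]$ is exceptional but belongs to $f'_i$, rather than to $f_i$. Let $M^j$ lie on the other side of the sphere containing both saddles. There adding and cutting are reversed, so the addition comes first for $f_j$. The circles and arcs of its middle surface are obtained from those of $G$ by surgering along $a$ and $b$ and taking the dual arcs. This operation preserves pattern (2), exchanges (3) with (5), and takes (4) to (4) with $c_1$ and $c_3$ interchanged. By Claim \ref{c:table}, $f_j|_{Y_j}$ is exceptional.
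\end{proof}

\section{An Example}\label{s:example}

Before proving the main theorem, we show what can happen when a summand is not tight.

Let $J$ be the $(3,4)$ torus knot. Pushing two complementary arcs of $J$ to opposite sides of its torus gives a bridge torus $H^0$ with two punctures. It is not inflated. Indeed, if it were stabilized or meridionally stabilized then $J$ would have a bridge sphere with at most four punctures \cite[Section 3]{ST}, whereas $J$ has bridge number three \cite{Schubert}. If $J$ were removable it would be unknotted. With only two punctures, it cannot be perturbed.

Fix $g\ge2$. Let $H$ be a sum, taken away from the link, of $g$ copies of $H^0$, with the first two copies adjacent. This is a bridge surface for a split link $L_0\subset S^3=V\cup_HW$. Choose a non-separating plain disk $C_V\subset V$ in the first summand, and a non-separating plain disk $C_W\subset W$ in the second. Take a base point on the circle between these summands. Choose simple loops $x$ in the first and $y$ in the second, crossing $\partial C_V$ and $\partial C_W$ once, respectively. By pushing them across a puncture if necessary, we arrange that both have even linking number with $L_0$.

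Choose points $p$ and $q$ near the base point. Let $\delta\subset H$ be an embedded arc from $p$ to $q$ that follows $x$ and then $y$. Let $\epsilon$ be an embedded arc from $p$ to $q$ that follows $y$ and then $x$. We choose them so that the initial segments $\delta_0$, from $p$ to $\partial C_V$, and $\epsilon_0$, from $p$ to $\partial C_W$, meet only at $p$. Push the interior of $\delta$ slightly into $V$ and that of $\epsilon$ slightly into $W$. The result is a knot $K$ representing $xyx^{-1}y^{-1}$ in $\pi_1(S^3-L_0)$, and $H$ is a bridge surface for $L_0\cup K$. Call this bridge surface $H^g$.

\begin{clm}\label{c:notremovable}
The component $K$ is not removable.
\end{clm}

\begin{proof}
Otherwise $K$ is isotopic in $S^3-L_0$ to a curve on $H$ that crosses a plain disk once, say a disk in $V$. This curve belongs to a basis of the free group $\pi_1(V-L_0)$, which has rank $2g$ and surjects onto $\pi_1(S^3-L_0)$. So the group $\Gamma=\pi_1(S^3-L_0)/\langle\langle K\rangle\rangle$ is generated by $2g-1$ elements.

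The knot $J$ has determinant 3, so it has nine Fox 3-colorings. Hence there are $3^{2g}$ homomorphisms from $\pi_1(S^3-L_0)$ to the symmetric group on three letters that send all meridians to transpositions. Each sends $x$ and $y$ to even permutations, which commute, and so factors through $\Gamma$. They all have the same sign character, so each generator of $\Gamma$ has at most three possible images. This allows only $3^{2g-1}$ of them, a contradiction.
\end{proof}

\begin{clm}\label{c:sumperturbed}
Let $H'$ be any bridge surface, and let $p'$ be a puncture on a component that meets $H'$ at least four times. The sum of $H^g$ and $H'$ at $p$ and $p'$ is perturbed.
\end{clm}

\begin{proof}
For $H^g$ the disks $C_V$ and $C_W$ are cut disks. There is a triangle in $V$ bounded by $\delta_0$, an arc of $K$ and an arc of $C_V$. Pushing $C_V$ across this triangle, and off the end of the bridge, gives a plain disk $D$. Its trace is $\partial C_V$ with a finger running along $\delta_0$ and around $p$. So $\partial D$ misses $\partial C_W$ and crosses $\epsilon_0$ once. We form the sum in a small ball about $p$ that misses $D$.

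Let $u$ be the other end of the upper bridge of $H'$ at $p'$. The corresponding triangle in $W$ along $\epsilon_0$ extends, by a bridge disk of $H'$, to a triangle along an arc $\epsilon_1$ from $\partial C_W$ to $u$. This arc still crosses $\partial D$ once.

The lower bridge of $H'$ at $u$ does not end at $p'$, so it has a bridge disk $\Delta$ that lies in the second summand. As in Lemma \ref{l:dual}, band sum $\Delta$ with copies of $D$ along $\epsilon_1$ until its trace meets $\epsilon_1$ only at $u$. The trace still misses $\partial C_W$. Now push $C_W$ across the triangle along $\epsilon_1$. We get a plain disk whose trace crosses that of $\Delta$ once, near $u$. The component through $u$ has at least four punctures, so it is perturbed by Lemma \ref{l:dual}.
\end{proof}

\section{The Connected Sum Theorem}\label{s:main}

\begin{thm}\label{t:main}
Let $H$ be a connected sum of bridge surfaces $H_1,\dots,H_k$, and suppose each summand that is attached along the link is tight. Then $H$ is inflated if and only if some $H_i$ is inflated.
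\end{thm}

\begin{proof}
Suppose $H_i$ has a dual pair. We may take the summing balls small enough to miss its c-disks. A bridge disk that meets a summing ball at the end of its trace extends by a bridge disk on the other side of the sphere. So $H$ has a dual pair.

Now suppose $H$ has a dual pair $(D,E)$ but no $H_i$ is inflated. We may assume $D\subset V$ and that $E\subset W$ is plain.

\medskip
\noindent{\bf Step 1.} {\it Preparing the disks.} If $D$ is a bridge disk whose bridge meets $S$, replace it by the frontier of its neighborhood. The traces of $D$ and $E$ then form a clasp, and we let $Z$ be the bigon about one end of the bridge. In all other cases let $Z$ be the point where the traces cross.

We now isotope $S$, keeping it a system of summing spheres. If $Z$ is a bigon, move $S$ off it. Make $S$ transverse to $D$ and remove the circles of $S\cap D$ by an innermost disk argument. If $D$ meets $L$, then $D\cap L$ lies in a single component of $D-S$. In this case we slide the ends of the arcs of $S\cap D$ along the trace of $D$, across the point $Z$, until $Z$ lies in that same component. Finally, make $S$ transverse to $E$ and remove the circles of $S\cap E$.

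Now $S$ misses $Z$, and meets $D$ and $E$ in arcs with ends on $H$. One component $D_0$ of $D-S$ contains $D\cap(Z\cup L)$, and one component $E_0$ of $E-S$ contains $E\cap Z$.

\medskip
\noindent{\bf Step 2.} {\it A family of positions.} Let $m=|S\cap D|$ and $n=|S\cap E|$. Remove the arcs of $S\cap D$ one at a time, by boundary compressing $S\cap V$ along outermost subdisks of $D$ that miss $D_0$. Each compression divides a c-disk in two, and changes the curves on $H$ by a band move along a subarc of the trace of $D$ outside $D_0$. Do the same with $S\cap W$ and $E$.

The traces of $D$ and $E$ meet only in $Z$. So the bands for $D$ miss $Z$, the trace of $E$, and the bands for $E$, and vice versa. We may therefore define $s(a,b)$ to be the result of applying to $S\cap H$ the first $a$ band moves for $D$ and the first $b$ for $E$. The curves $s(m,b)$ miss the trace of $D$, the curves $s(a,n)$ miss the trace of $E$, and all of them miss $Z$.

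Consider the lattice paths from $(m,0)$ to $(0,n)$ in which each step lowers $a$ or raises $b$ by one. Each such path describes a surface in $M$, made of the compressed disks in $V'$, the band moves along the path, and the compressed disks in $W'$. The path through $(0,0)$ describes $S$ itself, in a position to which Lemma \ref{l:start} applies. A sequence of $mn$ swaps takes it to the path through $(m,n)$.

\medskip
\noindent{\bf Step 3.} {\it The swaps do not change the summands.} We claim that at each stage $\Sigma(f_i)=H_i$, and $f_i$ is balanced if $H_i$ is attached along the link. (The other $f_i$ have no special points, and so are good.) At the start this follows from Lemmas \ref{l:start} and \ref{l:tight}.

Suppose it holds before a swap. No $f_j$ can contain an exceptional slab made of two layers. For if $H_j$ is attached along the link, this would contradict Proposition \ref{p:exceptional}. If it is not, all traces are plain curves or empty, so the slab would have type (a), contradicting Lemma \ref{l:persist}. By Lemma \ref{l:swap}, the swap therefore replaces each $f_i$ on a slab by an equivalent good function. The claim now holds after the swap, by Proposition \ref{p:invariance} or Lemma \ref{l:subst}.

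\medskip
\noindent{\bf Step 4.} {\it The last position.} For the path through $(m,n)$, the disk $D\subset V'$ extends vertically up to height $n$ without meeting $S$ or the bands. Likewise $E\subset W'$ extends down to height $n$. The extended disks, together with $Z\times\{n\}$, form a connected set, which lies in a single $M^i$. Their traces $\alpha$ and $\beta$ on $\widehat G_n$ form an exceptional pair. It has type (c) only if $Z$ is a bigon. In that case $M^i$ contains a point of a component of $L$ that meets $S$, so $H_i$ is attached along the link.

Choose a new function on the bottom handlebodies of $\widehat M^i$, with indices at most 1, which ends with the $V$-move along the trace of $D$ and has no special point elsewhere. This is possible because cutting along $D$ (or along the frontier of its neighborhood, if $D$ is a bridge disk) leaves handlebodies with bridges. The new function is equivalent to the old by Lemma \ref{l:recog}. Each of the next $n$ layers is a product near the trace of $D$, so the $V$-move can be raised past them one at a time without changing the field. Each such interchange takes place on a slab where the function is good, since the $V$-move starts as the lower of the two. In the same way we lower the $W$-move along the trace of $E$ to height $n$.

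The resulting function contains the slab $[\alpha|\beta]$. If $H_i$ is attached along the link, Propositions \ref{p:invariance} and \ref{p:exceptional} show that $H_i$ is inflated. If it is not, the functions in this step have one special point when $D$ is a cut disk, and none otherwise. So they are good, and Lemmas \ref{l:subst} and \ref{l:persist} show that $H_i$ is inflated. In both cases we have a contradiction.
\end{proof}

\begin{cor}\label{c:spheres}
A connected sum of unperturbed bridge spheres for links in $S^3$ is unperturbed. More generally, a connected sum of uninflated bridge surfaces of genus at most one, in manifolds other than $S^2\times S^1$, is uninflated.
\end{cor}

\begin{proof}
A sphere has no non-separating curve. Disjoint non-separating curves on a Heegaard torus are parallel, and if they bound disks on opposite sides then the manifold is $S^2\times S^1$. So all the summands are tight. Now apply Theorem \ref{t:main} and Lemma \ref{l:dual}.
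\end{proof}

\begin{thm}\label{t:sharp}
For all $g_1\ge2$ and $g_2\ge0$ there are uninflated bridge surfaces of genera $g_1$ and $g_2$, for links in $S^3$, which have a perturbed connected sum.
\end{thm}

\begin{proof}
Let $H_1$ be the surface $H^{g_1}$ of Section \ref{s:example}, and suppose it has a dual pair. By Claim \ref{c:notremovable} and Lemma \ref{l:dual}, the pair contains no bridge disk for $K$. So it remains a dual pair when $K$ is erased. But what remains is a sum of copies of $H^0$ taken away from the link, which is uninflated by Theorem \ref{t:main}. Hence $H_1$ is uninflated.

Let $H_2$ be the sum, taken away from the link, of the 2-bridge sphere of a trefoil and $g_2$ copies of $H^0$. It is uninflated by Theorem \ref{t:main}. By Claim \ref{c:sumperturbed}, the sum of $H_1$ and $H_2$ at $p$ and a puncture of the trefoil is perturbed.
\end{proof}

\end{document}
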